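\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bmom}{{\mathbf m}}
\newcommand{\Ball}{{\mathbb B}^3}
\newcommand{\Sph}{{\mathbb S}^2}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
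\newcommand{\ts}{\widetilde\sigma}
\newcommand{\tv}{\widetilde{\mathbf v}}
\newcommand{\tp}{\widetilde p}

\begin{document}

\title{A Short Proof of Asymptotic Stability for a Free Boundary Problem
Modeling Tumors with Fluid Tissues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a tumor model in which a Stokes flow with surface tension $\gamma$
is coupled to the nutrient equation $\eps\partial_t\sigma=\Delta\sigma-f(\sigma)$.
Wu and Cui showed that, for small $\eps$, the radial stationary solution is
asymptotically stable modulo translations if $\gamma$ exceeds a threshold
$\gamma_*$, and unstable if $\gamma<\gamma_*$. We give a short proof of this
theorem which does not rely on the theory of the case $\eps=0$. The linearized
problem is read off from Lorentz's reciprocal identity, and one energy
inequality gives both stability and instability. The proof also shows that the
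admissible range of $\eps$ does not depend on $\gamma$.
\end{abstract}

\section{Introduction}

The subject of this paper is the following model for a tumor whose tissue
behaves like a viscous fluid:
\begin{gather}
\eps\partial_t\sigma=\Delta\sigma-f(\sigma)\quad\mbox{in }\Omega(t),\qquad
\sigma=1\quad\mbox{on }\partial\Omega(t),\label{nut}\\
\nabla\cdot\bv=g(\sigma),\qquad
-\Delta\bv+\nabla p-\tfrac13\nabla(\nabla\cdot\bv)=0
\quad\mbox{in }\Omega(t),\label{sto}\\
\bT(\bv,p)\bn=-\gamma\kappa\bn\quad\mbox{on }\partial\Omega(t),\label{tra}\\
\int_{\Omega(t)}\bv\,dx=0,\qquad\int_{\Omega(t)}\bv\times x\,dx=0,\label{mom}\\
V_n=\bv\cdot\bn\quad\mbox{on }\partial\Omega(t),\label{kin}\\
\Omega(0)=\Omega_0,\qquad\sigma(\cdot,0)=\sigma_0.\label{ini}
\end{gather}
The unknowns are the tumor region $\Omega(t)\subset\mathbb R^3$, the nutrient
concentration $\sigma$, the velocity $\bv$ and the pressure $p$. The constants
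$\eps$ and $\gamma$ are positive. We write $\bn$, $V_n$ and $\kappa$ for the
outer unit normal, the normal velocity and the mean curvature of the boundary,
with $\kappa=1$ on the unit sphere. The stress tensor is
$$
\bT(\bv,p)=\nabla\bv+(\nabla\bv)^T-\big(p+\tfrac23\nabla\cdot\bv\big)\mathbf I,
$$
so the second equation in \eqref{sto} reads $\nabla\cdot\bT(\bv,p)=0$. The
viscosity and the external nutrient concentration have been scaled to $1$. The
consumption rate $f$ and the proliferation rate $g$ satisfy:

\medskip
(A1) $f\in C^\infty[0,\infty)$, $f'>0$ and $f(0)=0$;

(A2) $g\in C^\infty[0,\infty)$, $g'>0$ and $g(\sigma_c)=0$ for some $\sigma_c>0$;

(A3) $\sigma_c<1$.
\medskip

The model comes from work of Franks et al.\ \cite{Franks} on ductal carcinoma.
Friedman \cite{Fried} proved local well-posedness and asked whether the radial
stationary solution is asymptotically stable. For linear rates, Friedman and Hu
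\cite{FH} found the threshold for linear stability. Wu and Cui answered the
nonlinear question, first for $\eps=0$ in \cite{WC0} and then for small $\eps>0$
in \cite{WC}. The proof in \cite{WC}, which is the only one known to us,
linearizes the transformed Stokes system term by term. It takes the spectrum and
the parabolicity of the boundary operator from \cite{WC0}, perturbs the spectrum
in $\eps$ as in \cite{Cui}, and constructs a local Lie group action in order to
apply the center manifold theorem of \cite{Cui}. Later abstract results
\cite{PSZ,Cui16} offer alternatives to the last step, but they take the spectral
information as a hypothesis. Our aim is to simplify the whole proof.

We need some notation to state the result. A radial solution of
$\Delta\sigma=f(\sigma)$ in a ball of radius $R$, equal to $1$ on the boundary,
gives a stationary solution exactly when $\int g(\sigma)\,dx=0$. Rescaled to the
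unit ball, it solves $\Delta\sigma=R^2f(\sigma)$. By comparison, its interior
values decrease strictly and continuously from $1$ to $0$ as $R$ goes from $0$
to $\infty$. So exactly one radius works, and by rescaling $x$ we take it to be
$1$. With $x=r\omega$, $\omega\in\Sph=\partial\Ball$, the stationary solution
$(\sigma_s,\bv_s,p_s,\Ball)$ satisfies $\sigma_s>0$, $\sigma_s'(1)>0$ and
\begin{equation}\label{stat}
\Delta\sigma_s=f(\sigma_s),\quad
\bv_s=\frac{\omega}{r^2}\int_0^r g(\sigma_s(\tau))\tau^2d\tau,\quad
p_s=\gamma+\tfrac43g(\sigma_s),\quad \bv_s|_{\Sph}=0.
\end{equation}
The first three relations extend it smoothly a little beyond $r=1$. For a small
function $\rho$ on $\Sph$ let $\Omega_\rho=\{r<1+\rho(\omega)\}$ and
$\Gamma_\rho=\partial\Omega_\rho$. We write $\Omega(t)=\Omega_{\rho(t)}$ and
$\Omega_0=\Omega_{\rho_0}$. The translate of the stationary solution by a small
$z\in\mathbb R^3$ is denoted by $(\sigma_{[z]},\bv_{[z]},p_{[z]},\rho_{[z]})$.

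\begin{theorem}\label{main}
Assume (A1)--(A3), let $m\ge3$ be an integer and let $0<\theta<1$. There are
$\gamma_*>0$ and $\eps_0>0$, depending only on $f$ and $g$, such that the
following holds for $0<\eps<\eps_0$.

(i) If $\gamma>\gamma_*$, there are $\delta,K,\mu>0$ with this property. Let
$\rho_0\in C^{m+\theta}(\Sph)$ and $\sigma_0\in H^2(\Omega_0)$ satisfy
$\sigma_0=1$ on $\partial\Omega_0$ and
$$
\|\rho_0\|_{C^{m-1+\theta}(\Sph)}+\|\sigma_0-\sigma_s\|_{H^2(\Omega_0)}<\delta.
$$
Then \eqref{nut}--\eqref{ini} has a unique solution for all $t\ge0$, and it is
smooth for $t>0$. There is a point $x_0$, uniquely determined by the data, such
that for all $t\ge1$
\begin{multline}\label{decay}
\|\sigma(t)-\sigma_{[x_0]}\|_{C^{m+\theta}(\Omega(t))}
+\|\bv(t)-\bv_{[x_0]}\|_{C^{m-1+\theta}(\Omega(t))}\\
+\|p(t)-p_{[x_0]}\|_{C^{m-2+\theta}(\Omega(t))}
+\|\rho(t)-\rho_{[x_0]}\|_{C^{m+\theta}(\Sph)}\le Ke^{-\mu t}.
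\end{multline}

(ii) If $0<\gamma<\gamma_*$, the stationary solution is unstable. More precisely,
there are $\delta_0>0$ and a sequence of smooth data, tending to $(\sigma_s,0)$
in every $C^k$, each of whose solutions satisfies
$\|\rho(t)\|_{C^{2+\theta}(\Sph)}+\|\sigma(t)-\sigma_s\|_{H^2(\Omega(t))}\ge\delta_0$
at some time.
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{WC}, with the same $\gamma_*$. There $\eps_0$
may depend on $\gamma$. The statement in \cite{WC} leaves the hypothesis on
$\sigma_0$ implicit, and its proof takes $\sigma_0$ close to $\sigma_s$ in
$C^{m+\theta}$, which is more than we ask. Some hypothesis is necessary. Indeed,
for linear $f$ and affine $g$, take $\rho_0=0$ and $\sigma_0=1+M(1-r^2)$. The
solution is radial and $g(\sigma)\ge g(0)$, so for $t\le1$ the tumor contains a
ball independent of $M$. Comparison in this ball gives $\int\sigma\,dx\ge cM$.
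Hence $|\Omega(1)|\to\infty$ as $M\to\infty$, and \eqref{decay} fails for any
fixed $K$.
\end{remark}

The proof rests on three simplifications. First, we work in Hilbert spaces,
where the linearization is a self-adjoint operator plus lower order terms, so
that parabolicity is immediate. Second, we never linearize the Stokes system.
Only the normal velocity is needed, and it is obtained by testing the nonlinear
problem against polynomial flows. Third, one quadratic form decreases along the
linearized flow, for every $\gamma$. This replaces the spectral analysis of the
coupled system. Nonlinear stability then follows by iterating a time-$T$ map,
and translations are applied only to the stationary solution. Besides standard
facts on Sobolev spaces, elliptic problems and analytic semigroups, we quote
three textbook results, labelled (S), (M) and (H) where they are used.

Several ingredients are borrowed. The reduction to an evolution equation follows
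\cite{WC0,WC}, and the substitution \eqref{sub} is the similarity transformation
of \cite{Cui,WC}, made at the outset. The numbers $\alpha_l$ and their signs were
found in \cite{WC0}, and the comparison argument of Lemma \ref{sign} is of the
kind used in \cite{CE}. The reciprocal identity and Lamb's polynomial flows are
classical \cite{HB}; see \cite{DSS} for a recent use of the identity to compute
growth rates of a drop. Smoothing is obtained by Angenent's parameter trick
\cite{Ang}, applied to rotations as in work on capillary Stokes flow
\cite{GP,EP}. The final iteration is a discrete version of the normal form
argument of Pr\"uss, Simonett and Zacher \cite{PSZ}.

Section 2 reduces the problem to a differential equation in a Hilbert space.
Section 3 computes the linearization and proves the energy inequality.
Section 4 proves Theorem \ref{main}.

\section{Reduction to an evolution equation}

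In this section we fix the domain and eliminate $\bv$ and $p$. Put
$s=2+\theta/2$, so that $2<s<5/2$ and $C^{2+\theta}(\Sph)\subset H^s(\Sph)$. All
Sobolev norms are chosen rotation invariant. On the sphere we take
$\|\eta\|_{H^\tau}^2=\sum_l(1+l)^{2\tau}\|\eta_l\|_{L^2}^2$, where $\eta_l$ is the
spherical harmonic component of degree $l$. Recall that in dimension $d$ the
space $H^a$, $a>d/2$, is an algebra which multiplies $H^b$ for $0\le b\le a$.
Composition with a smooth function is a smooth map of $H^a$, and each of its
derivatives is bounded on bounded sets. We extend $f$ and $g$ smoothly to
$\mathbb R$.

Let $\cA=\Delta-f'(\sigma_s)$. For $\eta$ on $\Sph$ let $\Pi\eta$ be its harmonic
extension, and define $\cP\eta$ by
$$
\cA\cP\eta=0\quad\mbox{in }\Ball,\qquad\cP\eta=\sigma_s'(1)\eta\quad\mbox{on }\Sph.
$$
Both operators commute with rotations and map $H^\tau(\Sph)$ boundedly into
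$H^{\tau+1/2}(\Ball)$ for $\tau\ge0$. For $\rho$ small in $H^s$, the map
$$
\Phi_\rho(x)=\big(1+\Pi\rho(x)\big)x
$$
is close to the identity in $H^{s+1/2}\subset C^1$, so it is a diffeomorphism
of $\Ball$ onto $\Omega_\rho$. A tilde denotes composition with $\Phi_\rho$. The
operators $\nabla$, $\Delta$ and $\bT$ become $\nabla_\rho=(D\Phi_\rho)^{-T}\nabla$,
$\Delta_\rho=\nabla_\rho\cdot\nabla_\rho$ and $\bT_\rho$. The volume element
becomes $dV_\rho=\det D\Phi_\rho\,dx$, and $\bn\,dS$ becomes
$(1+\rho)^2\mathbf N_\rho\,d\omega$, where
$\mathbf N_\rho=\omega-(1+\rho)^{-1}\nabla_\omega\rho$. The curvature
$\kappa_\rho$ is affine in the second derivatives of $\rho$, with coefficients
that are smooth functions of $\rho$ and $\nabla_\omega\rho$. Thus
$\rho\mapsto\kappa_\rho$ is smooth from $H^a$ to $H^{a-2}$ for $a\ge s$, and
\begin{equation}\label{curv}
\kappa_\rho=1-\rho-\tfrac12\Delta_\omega\rho+O(\|\rho\|_{H^a}^2).
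\end{equation}

We use the classical regularity theorem for the traction problem
(see \cite{ADN} and \cite[Section IV.7]{BF}). The substitution
$\pi=p+\frac23\nabla\cdot\bv$ gives $\bT$ its usual form.

\medskip
(S) \emph{Let $\Omega$ be a smooth bounded domain and $k\ge1$ an integer. A weak
solution $(\bv,p)\in H^1\times L^2$ of the Stokes system with data
$\nabla\cdot\bT\in H^{k-1}(\Omega)$, $\nabla\cdot\bv\in H^k(\Omega)$ and
$\bT\bn\in H^{k-1/2}(\partial\Omega)$ belongs to $H^{k+1}\times H^k$.}

\begin{lemma}\label{stokes}
For $\rho$ small in $H^s$ and $\ts\in H^2$, the problem \eqref{sto}--\eqref{mom}
in $\Omega_\rho$ has a unique weak solution. The map $(\ts,\rho)\mapsto(\tv,\tp)$
is smooth

(i) from $H^2\times H^s$ to $H^{s-1/2}\times H^{s-3/2}$, each derivative being
bounded for bounded $\ts$;

(ii) from $H^k\times H^{k+3/2}$ to $H^{k+1}\times H^k$, for every integer $k\ge2$,
near each point at which $\rho\in C^\infty$.
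\end{lemma}

\begin{proof}
Let $\bmom_\rho(\psi)=\int_{\Ball}(\psi,\psi\times\Phi_\rho)\,dV_\rho\in\mathbb R^6$.
Consider the equations $\nabla_\rho\cdot\tv=g(\ts)$ and
\begin{equation}\label{weak}
\int_{\Ball}\bT_\rho(\tv,\tp):\nabla_\rho\psi\,dV_\rho
+\bmom_\rho(\tv)\cdot\bmom_\rho(\psi)
=-\gamma\int_{\Sph}\kappa_\rho(1+\rho)^2\mathbf N_\rho\cdot\psi\,d\omega
\end{equation}
for all $\psi\in H^1(\Ball)^3$. If $\psi$ is the pull-back of a rigid velocity
field, the first integral vanishes. So does the last, which is a multiple of the
first variation of area. For such $\psi$ the vectors $\bmom_\rho(\psi)$ fill
$\mathbb R^6$, and therefore \eqref{weak} forces $\bmom_\rho(\tv)=0$. Our two
equations are thus the weak form of \eqref{sto}--\eqref{mom}.

For $\tau\ge0$ let $Z^\tau$ be the space of functionals
$$
\psi\mapsto\int_{\Ball}(\mathbf A:\nabla\psi+\mathbf a\cdot\psi)\,dx
+\int_{\Sph}\mathbf h\cdot\psi\,d\omega,\qquad
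\mathbf A,\mathbf a\in H^\tau(\Ball),\quad\mathbf h\in H^{\tau-1/2}(\Sph),
$$
with the quotient norm. The left sides of the two equations define an operator
$$
\cS_\rho:H^{\tau+1}\times H^\tau\to H^\tau\times Z^\tau.
$$
For $\tau\ge s-3/2$ it depends smoothly on $\rho\in H^{\tau+3/2}$, because its
coefficients lie in the algebra $H^{\tau+1}(\Ball)$.

For $\tau=0$, $\cS_\rho$ is an isomorphism. Indeed, in the unknowns $(\bv,\pi)$
it is a saddle point problem whose velocity form is coercive by Korn's
inequality, and the divergence maps $H^1$ onto $L^2$. Now let $\rho$ be smooth.
By (S) and the closed graph theorem, the solution depends boundedly on the
prescribed divergence and on $(\mathbf A,\mathbf a,\mathbf h)$ for every integer
$\tau$. By interpolation it does so for every $\tau\ge0$, and $\cS_\rho$ is an
isomorphism for all these $\tau$.

Invertibility is an open condition and inversion is smooth. We obtain (i) by
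taking $\tau=s-3/2$ near $\rho=0$, and (ii) by taking $\tau=k$.
\end{proof}

By \eqref{kin} and the chain rule, the remaining equations are
\begin{equation}\label{pulled}
\partial_t\rho=\tv|_{\Sph}\cdot\mathbf N_\rho,\qquad
\partial_t\ts=\eps^{-1}\big(\Delta_\rho\ts-f(\ts)\big)
+(\Pi\partial_t\rho)\,x\cdot\nabla_\rho\ts,\qquad\ts|_{\Sph}=1.
\end{equation}
We replace $\ts$ by the unknown $u$ defined through
\begin{equation}\label{sub}
\ts=\sigma_s+(x\cdot\nabla\sigma_s)\Pi\rho-\cP\rho+u.
\end{equation}
The boundary condition becomes $u|_{\Sph}=0$, and Taylor's formula gives
\begin{equation}\label{euler}
\ts-\sigma_s\circ\Phi_\rho=u-\cP\rho+O(\|\rho\|_{H^s}^2)\quad\mbox{in }H^2(\Ball).
\end{equation}
Set
$$
\XX=L^2(\Ball)\times H^{s-1}(\Sph),\qquad
\XX_0=(H^2\cap H^1_0)(\Ball)\times H^s(\Sph).
$$
For $U=(u,\rho)$ the problem takes the form
\begin{equation}\label{ode}
U'=\FF(U),\qquad U(0)=U_0,
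\end{equation}
where $\FF=(\cF,\cG)$, $\cG(U)=\tv|_{\Sph}\cdot\mathbf N_\rho$ and
\begin{equation}\label{F}
\cF(U)=\eps^{-1}\big(\Delta_\rho\ts-f(\ts)\big)
+\big(\Pi\cG(U)\big)\,x\cdot(\nabla_\rho\ts-\nabla\sigma_s)+\cP\cG(U).
\end{equation}

\begin{lemma}\label{smoothF}
On a small ball $\OO\subset\XX_0$ centered at $0$, the map $\FF:\OO\to\XX$ is
smooth and each of its derivatives is bounded. It commutes with rotations, and
$\FF(0)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{stokes}(i), $\tv|_{\Sph}$ and $\mathbf N_\rho$ depend smoothly on
$U$ in the algebra $H^{s-1}(\Sph)$. The coefficients of $\nabla_\rho$ do so in
$H^{s-1/2}(\Ball)$, which multiplies $H^1$ and $L^2$. The derivatives of all
these maps are bounded on $\OO$. The last sentence of the lemma follows from
the rotation invariance of \eqref{nut}--\eqref{kin} and from \eqref{stat}.
\end{proof}

By a \emph{solution} on $[0,T]$ we mean one with
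$U\in C([0,T],\XX_0)\cap C^1((0,T],\XX)$. By interpolation, this class contains
the H\"older class in which uniqueness is considered in \cite{WC}. Finally,
\eqref{euler} and the Schauder estimate for $\Pi$ give
\begin{equation}\label{data}
\|U\|_{\XX_0}\le C\big(\|\rho\|_{C^{2+\theta}(\Sph)}
+\|\sigma-\sigma_s\|_{H^2(\Omega_\rho)}\big)
\end{equation}
whenever the right side is small.

\section{Linearization at the stationary solution}

In this section we compute $\LL=D\FF(0)$ and estimate the flow that it generates.

Let $Y$ be a spherical harmonic of degree $l$. Then $\cP Y=F_l(r)Y$, where $F_l$
is the bounded solution of
\begin{equation}\label{Fl}
F_l''+\frac2rF_l'=\Big(\frac{l(l+1)}{r^2}+f'(\sigma_s)\Big)F_l,\qquad
F_l(1)=\sigma_s'(1).
\end{equation}
Put $a_1=0$, $b_1=1$ and
\begin{gather*}
a_l=\frac{l(l+2)(2l+1)}{4(2l^2+4l+3)},\qquad
b_l=\frac{(l+1)(2l+3)}{2l^2+4l+3}\qquad(l\ne1),\\
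\beta_l=g(1)-\int_0^1g'(\sigma_s)F_l\,r^{l+2}\,dr,\qquad
\alpha_l=b_l\beta_l-\gamma a_l\qquad(l\ge0).
\end{gather*}
Define $\cB$ and $\cJ$ by requiring, for all $l$ and $Y$,
$$
\cB Y=\alpha_lY,\qquad
\int_{\Sph}(\cJ u)Y\,d\omega=b_l\int_{\Ball}g'(\sigma_s)\,u\,r^lY\,dx.
$$
By Green's formula the last integral equals $\int_{\Sph}Y\partial_r\phi\,d\omega$,
where $\Delta\phi=g'(\sigma_s)u$ and $\phi|_{\Sph}=0$. Since the $b_l$ are
bounded, $\cJ$ is bounded from $H^1(\Ball)$ to $H^{3/2}(\Sph)\subset H^{s-1}(\Sph)$.

\begin{lemma}\label{lin}
For $(u,\eta)\in\XX_0$ we have
$$
\LL(u,\eta)=\big(\eps^{-1}\cA u+\cP(\cB\eta+\cJ u),\ \cB\eta+\cJ u\big).
$$
\end{lemma}

\begin{proof}
By density we may take $(u,\eta)$ smooth. We consider $U=\tau(u,\eta)$ and denote
$d/d\tau$ at $\tau=0$ by a dot. The function $\sigma_s\circ\Phi_\rho$ satisfies
$\Delta_\rho(\sigma_s\circ\Phi_\rho)=f(\sigma_s\circ\Phi_\rho)$ for every $\rho$.
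By \eqref{euler}, the derivative of $\Delta_\rho\ts-f(\ts)$ is therefore
$\cA(u-\cP\eta)=\cA u$. The middle term of \eqref{F} is $O(\tau^2)$. It remains to
show that $\dot\cG=\cB\eta+\cJ u$.

Let $H=r^lY$, a harmonic polynomial, and let $M=\int_{\Omega_\rho}Hg(\sigma)\,dx$.
Write $g(\sigma)$ as $g(\sigma_s)+(g(\sigma)-g(\sigma_s))$ and use \eqref{euler}.
This gives
$$
\dot M=g(1)\int_{\Sph}\eta Y+\int_{\Ball}Hg'(\sigma_s)(u-\cP\eta)
=\beta_l\int_{\Sph}\eta Y+\int_{\Ball}g'(\sigma_s)uH.
$$
So we have to prove that
\begin{equation}\label{goal}
\int_{\Sph}\dot\cG\,Y=-\gamma a_l\int_{\Sph}\eta Y+b_l\dot M.
\end{equation}
Note that $\bv_s=0$ on $\Sph$. Hence, in a boundary expression that is linear in
$\tv$, only $\tv$ has to be differentiated. In particular
$\dot\cG=\dot{\tv}\cdot\omega$.

If $l=1$, then $\nabla H$ is constant. The divergence theorem and \eqref{mom} give
$\int_{\Gamma_\rho}H\,\bv\cdot\bn=M$, and \eqref{goal} follows.

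Let $l\ne1$, and let $(\bw,q)$ be a polynomial solution of $\Delta\bw=\nabla q$,
$\nabla\cdot\bw=0$. Then
$$
\nabla\cdot\big(\bT(\bw,q)\bv-\bT(\bv,p)\bw\big)=-q\,g(\sigma).
$$
We integrate over $\Omega_\rho$ and use \eqref{tra} and
$\int_{\Gamma_\rho}\bw\cdot\bn=0$. The result is the reciprocal identity
\begin{equation}\label{recip}
\int_{\Gamma_\rho}\bv\cdot\bT(\bw,q)\bn
=-\gamma\int_{\Gamma_\rho}(\kappa-1)\,\bw\cdot\bn-\int_{\Omega_\rho}q\,g(\sigma).
\end{equation}
We want a test flow with no tangential traction on $\Sph$. The field
$\bw_1=(l+3)r^2\nabla H-2lHx$ satisfies
$$
\nabla\cdot\bw_1=0,\qquad\Delta\bw_1=2(l+1)(2l+3)\nabla H,\qquad
x\cdot\bw_1=l(l+1)r^2H.
$$
For a field $\bw$ homogeneous of degree $j$, one has
$(\nabla\bw+(\nabla\bw)^T)x=(j-1)\bw+\nabla(x\cdot\bw)$. This vector equals
$2l(l+2)r^2\nabla H+2lHx$ for $\bw_1$, and $2(l-1)\nabla H$ for $\nabla H$. We
therefore choose
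$$
\bw=(l-1)\bw_1-l(l+2)\nabla H,\qquad q=2(l-1)(l+1)(2l+3)H,
$$
and find on $\Sph$
$$
\bT(\bw,q)\omega=-2(l-1)(2l^2+4l+3)Y\omega,\qquad\bw\cdot\omega=-l(2l+1)Y.
$$
By \eqref{curv}, $\int_{\Sph}\dot\kappa Y=\frac12(l-1)(l+2)\int_{\Sph}\eta Y$.
Differentiating \eqref{recip} and dividing by $-2(l-1)(2l^2+4l+3)$ gives
\eqref{goal}.
\end{proof}

\begin{lemma}\label{sign}
We have $\alpha_0<0$, $\alpha_1=0$ and $\alpha_l/l\to-\gamma/4$. The number
$$
\gamma_*=\max_{l\ge2}\,b_l\beta_l/a_l
$$
exists and is positive. If $\gamma>\gamma_*$, then $\alpha_l<0$ for all $l\ne1$.
If $\gamma<\gamma_*$, then $\alpha_l>0$ for some $l$.
\end{lemma}

\begin{proof}
We have $F_0(0)>0$, and $F_l(0)=0$ for $l\ge1$. The coefficient on the right of
\eqref{Fl} is positive and increases with $l$, so the maximum principle gives
$F_l>F_{l+1}>0$ on $(0,1)$. Thus $\beta_l$ increases strictly and stays below
$g(1)$. Since $\cA\partial_j\sigma_s=0$, we have $F_1=\sigma_s'$. Integration by
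parts and \eqref{stat} give $\beta_1=3\int_0^1g(\sigma_s)r^2dr=0$. Hence
$$
\beta_0<0=\beta_1<\beta_2<\dots<g(1).
$$
All the assertions follow, because $a_0=0$, $a_l/l\to1/4$ and $b_l\to1$.
\end{proof}

It follows that $\LL_0=\operatorname{diag}(\eps^{-1}\cA,\cB)$ is self-adjoint and
bounded above in $\XX$, with domain $\XX_0$. The difference $\LL-\LL_0$ is bounded
from $H^1(\Ball)\times H^1(\Sph)$ to $\XX$, so by interpolation it has
$\LL_0$-bound zero. Therefore $\LL$, with domain $\XX_0$, generates a strongly
continuous analytic semigroup on $\XX$.

Let $N=\{(0,z\cdot\omega):z\in\mathbb R^3\}$, and let $Q$ be the orthogonal
projection with kernel $N$. It is the same in $\XX$ and in $\XX_0$. Since
$\alpha_1=0$, the semigroup $e^{t\LL}$ is the identity on $N$.

\begin{lemma}\label{energy}
There is $\eps_0>0$, depending only on $f$ and $g$, such that for $0<\eps<\eps_0$:

(i) if $\gamma>\gamma_*$, then $\|Qe^{t\LL}\|_{L(\XX_0)}\to0$ as $t\to\infty$;

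(ii) if $\gamma<\gamma_*$, then $e^{\LL}$ has spectral radius greater than $1$ on
$\XX_0$.
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ and $|\cdot|$ be the scalar product and the norm
of $H^{s-3/2}(\Sph)$, and let $(\cdot,\cdot)$ be the scalar product of
$L^2(\Ball)$. The quadratic form
$$
E(u,\eta)=\|u\|_{L^2}^2-\langle\cB\eta,\eta\rangle
$$
is bounded on $\XX$. Along a solution of $U'=\LL U$, Lemma \ref{lin} gives
\begin{align*}
\tfrac12E'&=\eps^{-1}(\cA u,u)+\big(\cP(\cB\eta+\cJ u),u\big)
-|\cB\eta|^2-\langle\cB\eta,\cJ u\rangle\\
&\le-(c_0\eps^{-1}-C_0)\|u\|_{H^1}^2-\tfrac12|\cB\eta|^2.
\end{align*}
Here we used only $f'>0$, $0<s-3/2<1$, and the bounds for $\cP:L^2\to L^2$ and
$\cJ:H^1\to H^1$. So $c_0,C_0>0$ depend only on $f$ and $g$. For
$\eps<\eps_0:=c_0/(C_0+1)$ we obtain
\begin{equation}\label{lyap}
E'\le-\|u\|_{L^2}^2-|\cB\eta|^2\le-2c\max\{E,-E\},
\end{equation}
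where $2c>0$ is the least of $1$ and the absolute values of the nonzero $\alpha_l$.

If $\gamma>\gamma_*$, then $E(U)$ is comparable to $\|QU\|_{\XX}^2$ by Lemma
\ref{sign}. Hence \eqref{lyap} gives $\|Qe^{t\LL}\|_{L(\XX)}\le Ce^{-ct}$. Since
$Qe^{(t+1)\LL}=Qe^{\LL}Qe^{t\LL}$ and $e^{\LL}\in L(\XX,\XX_0)$, (i) follows.

If $\gamma<\gamma_*$, start from $U=(0,Y)$, where $Y\ne0$ has degree $l$ and
$\alpha_l>0$. Then $E(U)<0$, and \eqref{lyap} gives
$E(e^{t\LL}U)\le e^{2ct}E(U)$. Thus $\|e^{t\LL}U\|_{\XX_0}\ge c'e^{ct}$ with
$c'>0$, which proves (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we construct the nonlinear flow on bounded time intervals and
then iterate it. For $T>0$ and a Banach space $Z$, let $\EE(Z)$ be the space of
$V\in C([0,T],Z)$ with finite norm
$$
\sup_t\|V(t)\|+\sup_{0<t<t'\le T}\Big(\frac{t}{t'-t}\Big)^{1/2}\|V(t')-V(t)\|.
$$
We use the following linear result \cite[Theorem 4.3.5, Corollary 4.3.6]{Lun}.

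\medskip
(M) \emph{If $\LL$ generates an analytic semigroup on $\XX$ and has dense domain
$\XX_0$, then $V\mapsto(V'-\LL V,V(0))$ is an isomorphism from
$\EE_1=\{V\in\EE(\XX_0):V'\in\EE(\XX)\}$ onto $\EE(\XX)\times\XX_0$.}

\begin{lemma}\label{flow}
For every $T>0$ there is a neighborhood $\OO_T$ of $0$ in $\XX_0$ with the
following properties.

(i) For $U_0\in\OO_T$, \eqref{ode} has a unique solution $U(t)=\Psi_t(U_0)$ on
$[0,T]$. It depends smoothly on $U_0$ in $C([0,T],\XX_0)$, and
$D\Psi_t(0)=e^{t\LL}$.

(ii) For every $k$, the map $(t,U_0)\mapsto(\ts,\tv,\tp,\rho)(t)$ is smooth from
$(0,T)\times\OO_T$ to $H^k$.
\end{lemma}

\begin{proof}
(i) For $\xi\in\mathbb R^3$ let $\cD_\xi=(\xi\times x)\cdot\nabla\in L(\XX_0,\XX)$,
acting on both components. With (ii) in view, we solve the more general problem
\begin{equation}\label{param}
V'=\lambda\FF(V)+\cD_\xi V,\qquad V(0)=U_0.
\end{equation}
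Lipschitz maps and bounded multilinear maps act boundedly on the spaces $\EE$. So
by Lemma \ref{smoothF} and Taylor's formula, $V\mapsto\FF(V)$ is smooth near $0$
from $\EE(\XX_0)$ to $\EE(\XX)$. By (M) and the implicit function theorem,
\eqref{param} has a solution $V\in\EE_1$ which depends smoothly on
$(U_0,\lambda,\xi)$ near $(0,1,0)$ and vanishes at that point. Taking
$(\lambda,\xi)=(1,0)$ gives $\Psi_t$, and differentiation gives
$D\Psi_t(0)=e^{t\LL}$.

For uniqueness, choose a constant $C_1$ with $\Lambda=C_1-\LL_0\ge1$. Take $\OO$
so small that $D\FF$ is close to $\LL$ on it. The difference $W$ of two solutions
in $\OO$ then satisfies
$$
\|W'+\Lambda W\|_{\XX}\le\tfrac12\|\Lambda W\|_{\XX}+C\|W\|_{\XX}.
$$
Hence $\frac{d}{dt}(\Lambda W,W)_{\XX}=2(W',\Lambda W)_{\XX}\le C'(\Lambda W,W)_{\XX}$,
and $W(0)=0$ implies $W=0$. By continuity, no other solution can leave $\OO$
while the one just constructed stays in it.

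(ii) Let $R_{t\xi}$ be the group of rotations generated by the field $\xi\times x$.
Since $\FF$ commutes with rotations, $V(t)\circ R_{-t\xi}$ is a solution of
$U'=\lambda\FF(U)$. Fix $t_0\in(0,T)$. By uniqueness,
$$
V(t_0)=\Psi_{\lambda t_0}(U_0)\circ R_{t_0\xi}
$$
for $(\lambda,\xi)$ near $(1,0)$, and the left side is smooth in
$(U_0,\lambda,\xi)$ with values in $\XX_0$. Setting $\xi=0$ shows that
$(t,U_0)\mapsto\Psi_t(U_0)\in\XX_0$ is smooth. Differentiating in $\xi_j$ at
$\xi=0$ shows the same for $\cD_{e_j}^{2k}\rho(t)\in H^s$. The three fields
$e_j\times\omega$ span each tangent plane of $\Sph$. Therefore
$1+(-1)^k\sum_j\cD_{e_j}^{2k}$ is a positive elliptic operator, and so an
isomorphism from $H^{s+2k}$ to $H^s$. This proves the assertion for $\rho$.

Suppose that $(t,U_0)\mapsto\ts$ is smooth into $H^k$, as we know for $k=2$. By
\eqref{pulled},
$$
\Delta_\rho(\ts-1)=f(\ts)+\eps\partial_t\ts
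-\eps(\Pi\partial_t\rho)\,x\cdot\nabla_\rho\ts,
$$
and the right side is smooth into $H^{k-1}$. The operator
$\Delta_\rho:H^{k+1}\cap H^1_0\to H^{k-1}$ is an isomorphism which depends smoothly
on $(t,U_0)$. Hence $\ts$ is smooth into $H^{k+1}$. Induction gives the assertion
for $\ts$, and Lemma \ref{stokes}(ii) gives it for $\tv$ and $\tp$.
\end{proof}

Let $U_z\in\XX_0$ represent the translated stationary solution
$(\sigma_{[z]},\rho_{[z]})$. It depends smoothly on $z$, and $\FF(U_z)=0$. Up to
errors $O(|z|^2)$, we have $\rho_{[z]}=z\cdot\omega$ and
$\sigma_{[z]}-\sigma_s=-z\cdot\nabla\sigma_s=-\cP(z\cdot\omega)$. So \eqref{euler}
gives
\begin{equation}\label{tangent}
U_z=(0,z\cdot\omega)+O(|z|^2).
\end{equation}
We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma_*$ and $\eps_0$ from Lemmas \ref{sign} and \ref{energy}, and write
$\|\cdot\|$ for the norm of $\XX_0$.

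Let $\gamma>\gamma_*$. Fix $T>1$ with $\|Qe^{T\LL}\|_{L(\XX_0)}\le1/4$. By
\eqref{tangent}, $z\mapsto(I-Q)U_z$ is a local diffeomorphism from $\mathbb R^3$
to $N$. Thus every small $U$ has a unique decomposition
$$
U=U_z+W,\qquad W=QW,
$$
with $z$ small, and $z$ depends smoothly on $U$. Suppose that
$|z|,\|W\|\le\delta_1$, with $\delta_1$ small. Since $\Psi_T(U_z)=U_z$, Lemma
\ref{flow}(i) gives
$$
\Psi_T(U)=U_z+e^{T\LL}W+O(\delta_1\|W\|).
$$
Decompose this point as $U_{\hat z}+\hat W$. Then $|\hat z-z|\le C\|W\|$, and
\eqref{tangent} gives $\|Q(U_{\hat z}-U_z)\|\le C\delta_1\|W\|$. Applying $Q$ and
fixing $\delta_1$ small enough, we get
$$
\|\hat W\|\le\big(\tfrac14+C\delta_1\big)\|W\|\le\tfrac12\|W\|.
$$

By \eqref{data}, $\|U_0\|\le C\delta$. For small $\delta$ the step above can
therefore be repeated indefinitely: the coordinates $(z_n,W_n)$ of $U(nT)$ satisfy
$$
\|W_n\|\le2^{-n}\|W_0\|,\qquad|z_{n+1}-z_n|\le C2^{-n}\|W_0\|,
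$$
and so they stay below $\delta_1$. The solution is thus global, and $z_n$
converges to a point $x_0$ with $\|U(nT)-U_{x_0}\|\le C\delta2^{-n}$. The maps
$\Psi_t$, $0\le t\le T$, fix $U_{x_0}$ and are uniformly Lipschitz near $0$. Hence
$$
\|U(t)-U_{x_0}\|\le C\delta e^{-\mu t}\quad(t\ge0),\qquad\mu=T^{-1}\log2.
$$
This limit determines $x_0$. Uniqueness of the solution and its smoothness for
$t>0$ follow from Lemma \ref{flow}.

For $t\ge1$ we have $U(t)=\Psi_1(U(t-1))$ and $U_{x_0}=\Psi_1(U_{x_0})$. The map in
Lemma \ref{flow}(ii), at time $1$ and with $k=m+4$, is Lipschitz near $0$. So
$(\ts,\tv,\tp,\rho)(t)$ differs from the corresponding quadruple for $U_{x_0}$ by
at most $C\delta e^{-\mu t}$ in $H^{m+4}\subset C^{m+2}$. The same bound then holds
in $C^{m+1}$ for
$\sigma_{[x_0]}\circ\Phi_{\rho(t)}-\sigma_{[x_0]}\circ\Phi_{\rho_{[x_0]}}$, and
likewise for $\bv_{[x_0]}$ and $p_{[x_0]}$. Composing with $\Phi_{\rho(t)}^{-1}$,
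which is bounded in $C^{m+1}$, we obtain \eqref{decay}.

Now let $\gamma<\gamma_*$. We use Henry's criterion \cite[Theorem 5.1.5]{Henry}.

\medskip
(H) \emph{Let $\Psi$ be a continuous map from a neighborhood of $0$ in a real
Banach space into that space. Suppose that $\Psi(U)=AU+O(\|U\|^2)$, where $A$ is a
bounded linear operator with spectral radius greater than $1$. Then there is
$\delta_2>0$ such that arbitrarily small points have an iterate of norm at least
$\delta_2$.}
\medskip

By Lemmas \ref{energy}(ii) and \ref{flow}(i), this applies to $\Psi_1$. It gives
points $U^j\to0$ whose solutions reach norm $\delta_2$, and for large $j$ this
happens after time $1$. By Lemma \ref{flow}(ii), the data $\Psi_1(U^j)$ are smooth
and tend to $0$ in every $C^k$. Together with \eqref{data}, this proves (ii).
\end{proof}

\end{document}
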